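\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{\mathcal{A}_{\infty}}
\newcommand{\li}{\mathcal{L}_\infty}
\newcommand{\h}{{\mathfrak h}}

\usepackage{hyperref}

\begin{document}
\title[Small divisors in deformations of algebras]{Small divisors in deformations of associative algebras and their morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formally trivial convergent deformation of a morphism of finite dimensional graded algebras is shown to be convergently trivial, provided
the deformation complex satisfies a Brjuno condition. For Manin's quantum affine spaces this condition is shown to be necessary and
sufficient. The convergence problem is solved for all quadratic relations in two variables.
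\end{abstract}

\maketitle
\tableofcontents

In this work we determine when the formal isomorphisms produced by deformation theory of associative algebras can be made convergent.
M.Gerstenhaber and S.D.Schack (\cite{GS}) introduced the cohomology that governs deformations of a morphism together with its two ends, and
D.Borisov (\cite{Bor}) constructed the $\li$-algebra behind it (see also \cite{FMY},\cite{FZ}). These theories are formal. For commutative
algebras one passes from formal to actual isomorphisms by a theorem of M.Artin (\cite{Art}): formally isomorphic analytic germs are
isomorphic. In the associative case the answer turns out to be arithmetic. Let $q\in\C^*$ be not a root of unity. Every relation
    $$xy=q\,yx+(\text{convergent terms of length }\geq 3)$$
is formally equivalent to $xy=q\,yx$. We prove that \emph{all such relations are convergently equivalent to $xy=q\,yx$ if and only if either
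$|q|\neq 1$, or $q=e^{2\pi i\theta}$ with $\theta$ a Brjuno number}.

Convergent non-commutative series arise as $\A$-structures on Ext-algebras of coherent sheaves (\cite{Tod}) and as germs of free analytic
functions (\cite{KVV}). The closest earlier work known to us is that of Z.Hua and B.Keller (\cite{HK}), who prove finite determinacy of
convergent potentials with finite dimensional Jacobi algebra. The quantum spaces studied here are infinite dimensional, and infinitely many
linear equations have to be solved with estimates. Diophantine conditions appear at the linear level in A.Connes' computation of Hochschild
cohomology of the non-commutative torus (\cite{Con}). For the algebraic cohomology of the quantum plane see \cite{GG}, and for analytic
completions of the undeformed quantum and Jordan planes see \cite{Ari},\cite{Ped}.

In section \ref{Conv} we define convergent deformations of a morphism of finite dimensional graded algebras and state the problem. Algebras
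given by generators and quadratic relations enter as the case of a single graded algebra concentrated in degrees 1 and 2.

In section \ref{Small} we attach small divisors to the deformation complex of an arbitrary such morphism. If they satisfy a Brjuno condition,
every formal trivialization is approximated by convergent ones (theorem \ref{Main}). The proof follows the scheme that A.D.Brjuno
(\cite{Brj}) used to improve the linearization theorem of C.L.Siegel (\cite{Sie}), in which each step doubles the order of the error.

In section \ref{Quantum} we compute the divisors for quantum affine spaces and their coordinate subalgebras. For the one-parameter spaces of
Yu.I.Manin (\cite{Man}), in every dimension, the hypothesis of theorem \ref{Main} is equivalent to its conclusion (theorem \ref{Sharp}).
Necessity rests on the theorem of J.-C.Yoccoz on quadratic polynomials (\cite{Yoc}). For several parameters of modulus 1 we get convergence for
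all algebraic values and for almost all values (theorem \ref{Multi}), but we do not find the optimal condition. We also show that a morphism
has divisors of its own: convergence can hold for both ends and fail for the morphism.

Finally, in section \ref{Two} we treat an arbitrary quadratic relation in two variables, and show that the non-Brjuno quantum planes are the
only exceptions (theorem \ref{Plane}).

\textbf{Notation}
    The ground field is $\C$. For a finite graded set $Z$ we denote by $T_Z$ the graded algebra of formal series $u=\sum u_ww$ in the
    non-commuting variables $Z$. Ideals are closed. Morphisms and derivations are continuous, and we identify them with the lists of their
    values on $Z$. We write $|w|$ for the length of a word, and
        $$\|u\|_\rho:=\sum_w|u_w|\rho^{|w|},\qquad\|u\|:=\|u\|_1.$$
    These norms are submultiplicative. The norm of a finite list of series is the sum of their norms. A series or a list is
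    \textbf{convergent} if its norm is finite for some $\rho>0$. This notion is invariant under linear changes of variables.

\section{Convergent deformations}\label{Conv}

Let $\gamma:A\rightarrow B$ be a morphism of finite dimensional graded non-unital associative algebras. A single algebra is the case $B=0$.
Let $X,Y$ be homogeneous bases of the duals of the suspensions $sA,sB$, and put $Z:=X\sqcup Y$. After dualization, an $\A$-structure on the
pair $(A,B)$ (\cite{Bor}(2.1)) is a pair $\sigma=(d,f)$. Here $d$ is a square zero derivation of degree 1 on each of $T_X,T_Y$, and
$f:T_Y\rightarrow T_X$ is a morphism of degree 0 commuting with $d$. The morphism $\gamma$ itself corresponds to $\sigma_0=(d_0,f_0)$, with
$d_0$ quadratic and $f_0$ linear on the generators.

A word of length $l$ has \textbf{weight} $l-2$ when it occurs in a value of $d$. It has weight $l-1$ when it occurs in a value of a morphism
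or of a derivation of degree 0.
\begin{definition}
    \textbf{A perturbation} of $\gamma$ is an $\A$-structure $\sigma$ such that $\sigma-\sigma_0$ has only positive weights. \textbf{An
    isotopy} $g$ is a pair of degree 0 automorphisms of $T_X,T_Y$ whose linear parts are identities. Isotopies act on perturbations by
        $$\sigma^g:=(g^{-1}dg,\ g^{-1}fg),$$
    and $g$ is \textbf{a trivialization} of $\sigma$ if $\sigma^g=\sigma_0$. A perturbation that has a trivialization is \textbf{formally
    trivial}.
\end{definition}
Let $\sigma_t$, $g_t$ be the results of multiplying the terms of weight $w$ by $t^w$. Then $(\sigma^g)_t=(\sigma_t)^{g_t}$. Modulo each power
of $t$, $\sigma_t$ is an object and $g_t$ is a morphism of the Deligne groupoid of \cite{Bor}(2.3). Convergence of $\sigma$ means that its
operations with $k$ inputs have norms at most $C^k$ for some $C$.

We need the following estimates. Part (c) is a quantitative form of the inverse function theorem (cf.\ \cite{HK}).
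\begin{lemma}\label{Estimates}
    (a) If a morphism $g$ satisfies $\|g(z)\|_\tau\leq\rho$ for all generators $z$, then $\|g(u)\|_\tau\leq\|u\|_\rho$.

    (b) If a derivation $D$ satisfies $\|D(z)\|_\rho\leq M$ for all generators $z$, and the words of $u$ have length at most $L$, then
    $\|Du\|_\rho\leq LM\rho^{-1}\|u\|_\rho$.

    (c) If $g(z)=z+\psi(z)$ is an isotopy and $\|\psi\|_\rho\leq\epsilon$, then $\|g^{\pm1}(u)\|_\tau\leq\|u\|_{\tau+\epsilon}$ for
    $0<\tau\leq\rho-\epsilon$.
\end{lemma}
\textbf{Proof:}
    Parts (a), (b) follow from submultiplicativity, word by word, and (a) gives (c) for $g$. The inverse of $g$ is the coefficientwise limit
    of the morphisms $h_k$, where $h_0=Id$ and $h_{k+1}(z)=z-h_k(\psi(z))$. By induction and (a) we have $\|h_k(z)\|_\tau\leq\tau+\epsilon$.
    The bound passes to the limit, and we apply (a) again.
$\blacksquare$

For a convergent isotopy $\|\psi\|_\rho=O(\rho^2)$. Hence convergent isotopies form a group, and it acts on convergent perturbations.
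\begin{definition}
    The morphism $\gamma$ has \textbf{the Artin property} if every convergent, formally trivial perturbation of $\gamma$ has a convergent
    trivialization.
\end{definition}

Let $r_1,...,r_m$ be linearly independent quadratic elements of $F:=\C\langle\langle x_1,...,x_n\rangle\rangle$, and let
$Q:=F/(r_1,...,r_m)$. Take $X=\{x_1,...,x_n,z_1,...,z_m\}$, with $x_i$ of degree 0 and $z_i$ of degree $-1$, and put $d_0z_i:=r_i$. This
defines a graded algebra $A$, concentrated in degrees 1 and 2, and we speak of the Artin property of $Q$ meaning that of $A$. A perturbation
is now an arbitrary list $r_i'=r_i+(\text{terms of length}\geq 3)$. We call an automorphism of $F$ \textbf{unipotent} if its linear part is
the identity.
\begin{lemma}\label{Presentation}
    The following are equivalent:
    \begin{itemize}
    \item[1.] $r'$ is formally trivial;
    \item[2.] the complete algebras $F/(r'_1,...,r'_m)$ and $Q$ are isomorphic;
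    \item[3.] there is a unipotent automorphism $\phi$ of $F$ such that all $\phi(r'_i)$ vanish in $Q$.
    \end{itemize}
    Given such a $\phi$, write $\phi(r_i')=r_i+d_0v_i$, with $v_i$ of degree $-1$ and of length $\geq 2$. Then $x_i\mapsto\phi(x_i)$,
    $z_i\mapsto z_i+v_i$ is the inverse of a trivialization, and all trivializations arise in this way.
\end{lemma}
\textbf{Proof:}
    The ideal $(r_1,...,r_m)$ is the image of $d_0$ in degree 0. For an isotopy $g$ the equation $gd=d_0g$ reads $g(r_i')=d_0g(z_i)$. This
    proves the last assertion and the equivalence of 1 and 3. Passing to $H^0$ we get 2 from 1.

    An isomorphism as in 2 lifts to an automorphism of $F$ that carries one ideal onto the other. Its linear part $L$ preserves the span of
    the $r_i$. Composing it with $L^{-1}$ we get 3.
$\blacksquare$

A convergent trivialization can be evaluated on small elements of any Banach algebra. There it identifies the solutions of $r'=0$ near the
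origin with those of $r=0$.
\begin{problem}
    \textbf{The convergence problem} for $\gamma$ is to decide whether it has the Artin property.
\end{problem}

\section{Small divisors of the deformation complex}\label{Small}

\subsection{Brjuno condition}

For $w\geq 1$ let $\h_w$ be the finite dimensional space of pairs of derivations of $T_X,T_Y$ of degree 0 and weight $w$. For $\psi\in\h_w$
let $\partial\psi$ be the list of values on generators of
    $$(d_0\psi-\psi d_0,\ f_0\psi-\psi f_0).$$
Up to signs, $\partial$ is the unary operation of the $\li$-algebra of \cite{Bor}, restricted to infinitesimal automorphisms.

Suppose that $\sigma-\sigma_0$ and $\psi$ have weights $\geq N$, and let $g(z)=z+\psi(z)$. Then $g^{\pm1}=Id\pm\psi$ modulo operators that
raise length by at least $2N$. Therefore
\begin{equation}\label{Linear}
    \sigma^g\equiv\sigma+\partial\psi\qquad\text{modulo weights}\geq 2N.
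\end{equation}
\begin{definition}
    Choose $X,Y$ so that $\|f_0(y)\|\leq 1$ for all $y\in Y$. Let $\kappa_w$ be the least constant such that every $e\in\partial\h_w$ equals
    $\partial\psi$ for some $\psi\in\h_w$ with $\|\psi\|\leq\kappa_w\|e\|$. Let $\Omega_j$ be the maximum of 1 and of all $\kappa_w$ with
    $w<2^{j+1}$. We say that $\gamma$ satisfies \textbf{the Brjuno condition} if for some such choice of bases
        $$\sum_{j\geq 0}2^{-j}\log\Omega_j<\infty.$$
\end{definition}
No vanishing of cohomology is assumed. The following lemma takes its place.
\begin{lemma}\label{Exact}
    If $\sigma$ is formally trivial and $\sigma-\sigma_0$ has weights $\geq N$, then for each $w<2N$ its component of weight $w$ lies in
    $\partial\h_w$.
\end{lemma}
\textbf{Proof:}
    Write $\sigma=\sigma_0^G$, with $G(z)=z+\Psi(z)$. Suppose that the lowest component $\Psi_m$ of $\Psi$ has weight $m<N$. By
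    (\ref{Linear}) we have $\partial\Psi_m=0$. So the derivation $\Psi_m$ commutes with $d_0$ and $f_0$, and $\exp(-\Psi_m)$ fixes $\sigma_0$.
    Replacing $G$ by $\exp(-\Psi_m)G$ we raise $m$. After finitely many steps $\Psi$ has weights $\geq N$, and (\ref{Linear}) gives the
    claim.
$\blacksquare$

\subsection{Convergence}

\begin{theorem}\label{Main}
    A morphism that satisfies the Brjuno condition has the Artin property. Moreover, every trivialization of a convergent perturbation
    agrees, up to any prescribed weight, with a convergent trivialization.
\end{theorem}
\textbf{Proof:}
\begin{itemize}
\item[1.] \underline{The radii.}
    Put $M:=\|\sigma_0\|+1$ and $K:=(4|Z|+1)M$. For each $j$, writing $N=2^j$, put
        $$\epsilon_j:=\frac{1}{4N},\qquad\theta_j:=(8N\Omega_j)^{-1/N},\qquad\ell_j:=\frac{\log(8N\Omega_j)+1+\log K}{N}.$$
    By the Brjuno condition $\sum_{j\geq j_0}\ell_j\leq\frac12$ for all large $j_0$. Fix such a $j_0$ and define
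        $$\rho_{j_0}:=1,\qquad\tau_j:=\theta_j\rho_j,\qquad\rho_{j+1}:=K^{-1/(2N)}(\tau_j-2\epsilon_j).$$
    Since $1-e^{-t}\leq t$, we have $\rho_j-\rho_{j+1}\leq\ell_j$. So all $\rho_j$ and $\tau_j$ lie in $[\frac12,1]$.
\item[2.] \underline{The start.}
    Let $G$ be a trivialization of a convergent $\sigma$. Discard from the values of $G$ all terms of weight $\geq 2^{j_0}$, and act on
    $\sigma$ by the resulting polynomial isotopy. We get a convergent perturbation $\sigma'$ that differs from $\sigma_0$ only in weights
    $\geq 2^{j_0}$. Put $\sigma^{(j_0)}:=\sigma'_t$, with $t>0$ so small that $\|\sigma'_t-\sigma_0\|\leq 1$. It is enough to find a
    convergent trivialization of $\sigma^{(j_0)}$ that agrees with the identity below weight $2^{j_0}$.
\item[3.] \underline{The inductive step.}
    Let $\sigma^{(j)}=(d,f)=\sigma_0+e$ be formally trivial, where $e$ has weights $\geq N=2^j$ and $\|e\|_{\rho_j}\leq 1$. Write
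    $\tau=\tau_j$ and $\epsilon=\epsilon_j$. By lemma \ref{Exact}, for $N\leq w<2N$ there are $\psi_w\in\h_w$ with $\partial\psi_w=-e_w$ and
    $\|\psi_w\|\leq\Omega_j\|e_w\|$. Let $\psi$ be their sum. The words of $\psi_w$ have length $w+1$ and those of $e_w$ have length at most
    $w+2$, so $\|\psi\|_{\rho_j}\leq 2\Omega_j$. All words of $e$ and $\psi$ have length greater than $N$, hence
        $$\|e\|_\tau\leq\theta_j^N\leq\epsilon,\qquad\|\psi\|_\tau\leq 2\Omega_j\theta_j^N=\epsilon.$$
    Put $g_j(z):=z+\psi(z)$ and $\sigma^{(j+1)}:=(\sigma^{(j)})^{g_j}$. This perturbation is formally trivial, and by (\ref{Linear}) it
    differs from $\sigma_0$ only in weights $\geq 2N$.

    Lemma \ref{Estimates}(b) gives
        $$\|dg_j(z)\|_\tau\leq M+2NM\tau^{-1}\epsilon\leq 2M.$$
    For $y\in Y$ we have $\|f(y)\|_{\tau-\epsilon}\leq(\tau-\epsilon)+\|e\|_\tau\leq\tau$. So lemma \ref{Estimates}(a) gives
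        $$\|fg_j(y)\|_{\tau-\epsilon}\leq\tau+\epsilon\leq 2M.$$
    By lemma \ref{Estimates}(c), each of the at most $2|Z|$ series that make up $\sigma^{(j+1)}$ has norm at most $2M$ at the radius
    $\tau-2\epsilon$. Thus $\|\sigma^{(j+1)}-\sigma_0\|_{\tau-2\epsilon}\leq K$. All words of this difference have length greater than $2N$,
    so $\|\sigma^{(j+1)}-\sigma_0\|_{\rho_{j+1}}\leq 1$, and the induction continues.
\item[4.] \underline{The limit.}
    By lemma \ref{Estimates}(c) we have $\|g_j^{-1}(u)\|_{\rho_{j+1}}\leq\|u\|_{\rho_j}$. Hence $H_j:=g_j^{-1}\cdots g_{j_0}^{-1}$ satisfies
    $\|H_j(z)\|_{1/2}\leq 1$ for all $z\in Z$. The $H_j$ stabilize in each weight, and their limit $H$ satisfies the same bound. So $H^{-1}$
    is a convergent trivialization of $\sigma^{(j_0)}$, and it agrees with the identity below weight $2^{j_0}$.
\end{itemize}
$\blacksquare$

\section{Solution of the convergence problem for quantum affine spaces}\label{Quantum}

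\subsection{The divisors}

Fix $n\geq 2$ and numbers $q_{ij}$, $1\leq i<j\leq n$, with $0<|q_{ij}|\leq 1$. Let $Q$ be given by the relations
    $$d_0z_{ij}=r_{ij}:=x_ix_j-q_{ij}x_jx_i,\qquad i<j.$$
The \textbf{normal words} $m_\beta:=x_n^{\beta_n}\cdots x_1^{\beta_1}$ form a topological basis of $Q$. We write $\overline{u}$ for the normal
form of $u\in F$. The algebra $T_X$ has a $\mathbb Z^n$-valued multidegree, equal to $e_i$ on $x_i$ and to $e_i+e_j$ on $z_{ij}$.

A word of length $l$ is made normal by at most $l^2$ substitutions $x_ix_j=q_{ij}x_jx_i+d_0z_{ij}$. So for $u$ homogeneous of length $l$
\begin{equation}\label{Division}
    u=\overline{u}+d_0v,\qquad\|\overline{u}\|\leq\|u\|,\qquad\|v\|\leq l^2\|u\|,
\end{equation}
and the passage from $u$ to $v$ preserves multidegree.

Let $J\subset\{1,...,n\}$. Let $Y$ be a copy of the set of those generators whose indices lie in $J$, and let $f_0:T_Y\rightarrow T_X$ be the
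inclusion. We denote the corresponding morphism by $\gamma_J$. It describes $Q$ together with a coordinate subalgebra, and $J=\emptyset$ gives
$Q$ alone.

For $\alpha\in\mathbb Z^n$ put $|\alpha|:=\sum\alpha_i$ and
    $$\mu_i(\alpha):=\prod_{l<i}q_{li}^{\alpha_l}-\prod_{l>i}q_{il}^{\alpha_l}.$$
Let $S(\alpha)$ be the set of $k$ with $\alpha+e_k\geq 0$, from which we remove $J$ if $\alpha$ is not supported in $J$. Define
\textbf{the divisor}
    $$\omega(\alpha):=\max_{i\notin S(\alpha)}|\mu_i(\alpha)|\text{ if this is non-zero,}\qquad
      \omega(\alpha):=\max_i|\mu_i(\alpha)|\text{ otherwise},$$
where a maximum over the empty set is 0. Let $\omega_N$ be the minimum of 1 and of all non-zero $\omega(\alpha)$ with
$S(\alpha)\neq\emptyset$ and $1\leq|\alpha|\leq N$. Maxima of this kind are familiar from linearization of commuting maps (\cite{Mos}).
\begin{proposition}\label{Divisors}
    For $\gamma_J$ we have $\kappa_w\leq Cw^2/\omega_w$, with $C$ independent of $w$. Hence $\gamma_J$ satisfies the Brjuno condition if
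    $\sum_j2^{-j}\log(1/\omega_{2^j})<\infty$.
\end{proposition}
\textbf{Proof:}
    Let $e=\partial\psi$ have weight $w$, and let $e_f$ be its component $f_0\psi-\psi f_0$. Define $\chi\in\h_w$ by
    $\chi(f_0(y)):=-e_f(y)$, and by zero on all other elements of $Z$. Then $\|\chi\|\leq\|e\|$ and $\|\partial\chi\|\leq C\|e\|$. Subtracting
    $\partial\chi$ from $e$ we may assume that $e_f=0$.

    Now $\psi$ is a derivation of $T_X$ that preserves the subalgebra $T_Y$, and $e$ is determined by the elements
    $e(z_{ij})=d_0\psi(z_{ij})-\psi(r_{ij})$. Norms are additive over multidegrees, so we may assume that $\psi$ has multidegree $\alpha$,
    where $|\alpha|=w$. If $\alpha$ is supported in $J$, every derivation of this multidegree preserves $T_Y$. If it is not, such a derivation
    preserves $T_Y$ exactly when it vanishes on $T_Y$.

    In both cases $\overline{\psi(x_k)}=c_km_{\alpha+e_k}$, with $c$ supported in $S(\alpha)$. We have
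        $$m_\beta x_i=\prod_{l<i}q_{li}^{\beta_l}\cdot m_{\beta+e_i},\qquad x_im_\beta=\prod_{l>i}q_{il}^{\beta_l}\cdot m_{\beta+e_i}$$
    in $Q$. Writing $\mu=\mu(\alpha)$, we obtain
    \begin{equation}\label{Wedge}
        -\overline{e(z_{ij})}=\overline{\psi(r_{ij})}=q_{ij}(c_i\mu_j-c_j\mu_i)\,m_{\alpha+e_i+e_j}.
    \end{equation}
    We claim that there is a $c'$, supported in $S(\alpha)$, with $c'\wedge\mu=c\wedge\mu$ and $\sum|c'_k|\leq C\|e\|/\omega_w$. If $\mu=0$
    or $S(\alpha)=\emptyset$, take $c'=0$. In the remaining cases, if $\mu$ is not supported in $S(\alpha)$, choose $p\notin S(\alpha)$ with
    $|\mu_p|=\omega(\alpha)$ and take $c'=c$. If it is, choose any $p$ with $|\mu_p|=\omega(\alpha)$ and take $c'=c-(c_p/\mu_p)\mu$. Either
    way $c'_p=0$, so the numbers $\pm c'_k\mu_p$ are coordinates of $c\wedge\mu$. The claim follows from (\ref{Wedge}).

    Put $\psi'(x_k):=c_k'm_{\alpha+e_k}$. By (\ref{Wedge}) the element $e(z_{ij})+\psi'(r_{ij})$ has normal form 0. Write it as $d_0v_{ij}$
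    by (\ref{Division}), and put $\psi'(z_{ij}):=v_{ij}$. If $\alpha$ is not supported in $J$, then $\psi'(x_i)=0$ and $v_{ij}=0$ for
    $i,j\in J$. So in all cases $\psi'$ preserves $T_Y$. It satisfies $\partial\psi'=e$ and $\|\psi'\|\leq Cw^2\|e\|/\omega_w$.
$\blacksquare$

\subsection{One parameter}

Call $q\in\C^*$ \textbf{exceptional} if $|q|=1$, $q$ is not a root of unity, and
    $$\sum_{j\geq 0}2^{-j}\log\max_{1\leq k\leq 2^j}\frac{1}{|q^k-1|}=\infty.$$
Equivalently (\cite{Brj}), $q=e^{2\pi i\theta}$, where $\theta$ is irrational and is not a Brjuno number. If $q$ is not a root of unity, there
is a unique formal series $h(t)=t+...$ satisfying
\begin{equation}\label{Schroeder}
    h(qt)=P(h(t)),\qquad P(t):=qt+t^2.
\end{equation}
\begin{proposition}\label{Yoccoz}(\cite{Yoc})
    If $q$ is exceptional, the series $h$ diverges.
\end{proposition}
\begin{theorem}\label{Sharp}
    Let $n\geq 2$ and $q\in\C^*$. The algebra $Q$ with the relations $x_ix_j=qx_jx_i$, $1\leq i<j\leq n$, has the Artin property if and only
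    if $q$ is not exceptional, and if and only if it satisfies the Brjuno condition.

    If $n=2$ and $q$ is not a root of unity, every perturbation is formally trivial.
\end{theorem}
\textbf{Proof:}
    Reversing the order of the variables if necessary, we assume that $|q|\leq 1$. We take $J=\emptyset$. In steps 1 and 2 we check the Brjuno
    condition for non-exceptional $q$, and then theorem \ref{Main} gives the Artin property. We have
        $$\mu_i(\alpha)=q^{\alpha_1+...+\alpha_{i-1}}-q^{\alpha_{i+1}+...+\alpha_n}.$$
    If $S(\alpha)\neq\emptyset$ there are two possibilities. Either $\alpha\geq 0$ and $S(\alpha)$ contains all indices, or $\alpha$ has a
    single negative entry $\alpha_k=-1$ and $S(\alpha)=\{k\}$.
\begin{itemize}
\item[1.] \underline{$|q|=1$, $q$ not exceptional.}
    Every non-zero $|\mu_i(\alpha)|$ equals $|q^k-1|$ for some $1\leq k\leq|\alpha|+2$. So proposition \ref{Divisors} applies. This includes
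    roots of unity, for which there are only finitely many such values.
\item[2.] \underline{$|q|<1$.}
    We show that $\omega(\alpha)\geq 1-|q|$ for $|\alpha|\geq 2$. If $\alpha_1=-1$, then $|\mu_2|\geq|q|^{-1}-1$. If $\alpha_n=-1$, the same
    holds for $\mu_{n-1}$. Otherwise we use $\mu_1=1-q^{|\alpha|-\alpha_1}$ and $\mu_n=q^{|\alpha|-\alpha_n}-1$. One of the two exponents is
    non-zero, because $\alpha_1+\alpha_n\leq|\alpha|+1<2|\alpha|$. So $\omega_N$ is bounded below, and proposition \ref{Divisors} applies.
\item[3.] \underline{$q$ exceptional.}
    Write $y=x_n$, and replace each $r_{in}$ by
        $$r'_{in}:=x_iy-P(y)x_i,$$
    keeping the other relations. In $Q$ we have $x_ih(y)=h(qy)x_i$. So by (\ref{Schroeder}) the substitution $y\mapsto h(y)$ satisfies
    condition 3 of lemma \ref{Presentation}, and this polynomial perturbation is formally trivial.

    Let $\phi$ be any automorphism satisfying that condition. Grade $Q$ by the total degree in $x_1,...,x_{n-1}$, and write in $Q$
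        $$\phi(x_1)=a(y)+\sum_{j<n}a_j(y)x_j+...,\qquad\phi(y)=b(y)+...,$$
    where $a_1(0)=1$ and $b(y)=y+O(y^2)$. In degree 0 the equation $\phi(r'_{1n})=0$ reads $a\cdot(b-P(b))=0$. Since $q\neq 1$, we get $a=0$.
    Then the coefficient of $x_1$ in degree 1 is
        $$a_1(y)\big(b(qy)-P(b(y))\big)=0.$$
    Hence $b=h$. But $b(y)$ is the part of $\phi(y)\in F$ formed by the words $y^k$. By proposition \ref{Yoccoz} $\phi$ diverges, so the
    Artin property fails.
\item[4.] \underline{$n=2$, $q$ not a root of unity.}
    A normal word of length $\geq 3$ is $m_{\alpha+e_1+e_2}$, with $|\alpha|\geq 1$, and $\mu=(1-q^{\alpha_2},q^{\alpha_1}-1)$. If
    $\alpha\geq 0$, then $\mu\neq 0$. If $\alpha_1=-1$, then $\mu_2\neq 0$ and $1\in S(\alpha)$, and symmetrically for $\alpha_2=-1$. By
    (\ref{Wedge}) and (\ref{Division}), $\partial$ is surjective in every positive weight. So (\ref{Linear}) removes any perturbation, one
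    weight at a time.
\end{itemize}
$\blacksquare$

\subsection{Several parameters and morphisms}

\begin{theorem}\label{Multi}
    Let $|q_{ij}|=1$ for all $i<j$. If all $q_{ij}$ are algebraic numbers, then $Q$ and all the morphisms $\gamma_J$ have the Artin property.
    The same holds for Lebesgue almost all $(q_{ij})$.
\end{theorem}
\textbf{Proof:}
    Each $|\mu_i(\alpha)|$ with $S(\alpha)\neq\emptyset$ equals $|\chi-1|$, where $\chi$ is a Laurent monomial in the $q_{ij}$ with exponents
    $O(|\alpha|)$. For algebraic $q_{ij}$, the Baker--Feldman theorem on linear forms in logarithms (\cite{Bak}, theorem 3.1) gives $c,C>0$
    such that either $\chi=1$ or $|\chi-1|\geq c|\alpha|^{-C}$.

    For a non-constant monomial, the set of parameters where $|\chi-1|<\delta$ has measure $O(\delta)$. There are $O(N^{n-1})$ relevant
    $\alpha$ with $|\alpha|=N$. By the Borel--Cantelli lemma, for almost all parameters there is a $c>0$ such that all the non-constant
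    monomials satisfy $|\chi-1|\geq c|\alpha|^{-n-1}$.

    In both cases proposition \ref{Divisors} and theorem \ref{Main} apply.
$\blacksquare$

The divisors of $\gamma_J$ can be much smaller than those of its ends, and this has an actual effect.
\begin{proposition}
    There is a morphism without the Artin property whose domain and codomain both have it.
\end{proposition}
\textbf{Proof:}
    Take $n=3$, $J=\{1\}$, and all parameters of modulus 1. Let $q:=q_{12}$ be not a root of unity, with $\liminf|q^k-1|^{1/k}=0$. The algebra
    $T_Y$ has a single generator $y$, of degree 0, so this end has no non-zero perturbations.

    Consider $Q$ alone. We have
        $$\mu_1=1-q^{\alpha_2}q_{13}^{\alpha_3},\qquad\mu_3=q_{13}^{\alpha_1}q_{23}^{\alpha_2}-1.$$
    Use $\mu_1$ if $\alpha_3=-1$ or $\alpha_1=\alpha_2=0$, and $\mu_3$ otherwise. The chosen expression is a non-constant function of
    $(q_{13},q_{23})$, and its index $i$ satisfies $\alpha_i\geq 0$. By the Borel--Cantelli lemma we can fix $(q_{13},q_{23})$ so that its
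    modulus is always at least $c|\alpha|^{-4}$. Then $Q$ has the Artin property.

    By (\ref{Wedge}), for this choice every derivation of $Q$ of multidegree $\alpha$, $|\alpha|\geq 1$, is zero or is a multiple of the
    commutator with $m_\alpha$. Proceeding weight by weight, we see that every automorphism of $Q$ with identity linear part is conjugation
    by an element with constant term 1.

    For $a\in t\C[[t]]$, conjugation by $e^{a(x_2)}$ acts on $Q$ as follows:
    \begin{equation}\label{Inner}
        x_1\mapsto e^{a(x_2)-a(qx_2)}x_1,\qquad x_2\mapsto x_2,\qquad x_3\mapsto x_3e^{a(q_{23}x_2)-a(x_2)}.
    \end{equation}
    Consider the convergent perturbation $d=d_0$, $f(y)=e^{b(x_2)}x_1$, where $b(t)=\sum_{k\geq 1}t^k$. Let $a(t)=\sum_{k\geq 1}t^k/(1-q^k)$,
    the unique solution of $a(t)-a(qt)=b(t)$. By lemma \ref{Presentation}, formulas (\ref{Inner}) extend to an isotopy of $T_X$ that commutes
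    with $d_0$. Together with the identity of $T_Y$, it is a trivialization.

    Let $g$ be any trivialization. It induces on $Q$ conjugation by some $u$, and $g(x_1)=f(g(y))$. Let $I:=(x_1,x_3)\subset Q$. Modulo $I^2$,
    the elements $g(x_1),g(x_3)$ depend only on the class of $u$ in $Q/I=\C[[x_2]]$, and $g(x_1)\equiv e^{b(x_2)}x_1$. So this class is
    $e^{a(x_2)}$, and
        $$g(x_3)\equiv x_3\exp\Big(\sum_{k\geq 1}\frac{q_{23}^k-1}{1-q^k}x_2^k\Big)\quad\text{modulo }I^2.$$
    This series diverges, since $|q_{23}^k-1|\geq ck^{-4}$. By (\ref{Division}) the normal form of a convergent series converges, so $g$
    diverges.
$\blacksquare$

\section{Solution of the convergence problem for one relation in two variables}\label{Two}

\subsection{The Jordan plane}

Let $d_0z=r:=xy-yx-y^2$. Sorting of words now produces factorials, and we use instead the classical composition of Volterra kernels. Let
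$V:=\C[[x]]\oplus\C[[s,t]]$. Here $x$ acts on $\C[[s,t]]$ by $s$ from the left and by $t$ from the right, and the product of two kernels is
    $$(K*L)(s,t):=\int_t^sK(s,u)L(u,t)\,du.$$
Sending $y$ to the kernel 1 we get a morphism $F\rightarrow V$ that kills $r$ and maps $x^ayx^b$ to $s^at^b$. The ideals
$I_k:=(s-t)^{k-1}\C[[s,t]]$, $k\geq 1$, form a multiplicative filtration of $V$. The associated graded algebra is the commutative algebra
$\C[[x]][y]$.
\begin{lemma}\label{JordanDivision}
    If $u\in F$ is homogeneous of length $l$ and vanishes in $V$, then $u=d_0v$ with $\|v\|\leq 4^l\|u\|$.
\end{lemma}
\textbf{Proof:}
    Put $p_k:=x^ky-yx^k-kyx^{k-1}y$. Then $p_1=r$, and expanding both sides one checks that
        $$p_{k+1}=p_k\cdot(x+y)+(x^k-kyx^{k-1})\,r.$$
    By induction $p_k=d_0v_k$, with $\|v_k\|\leq 2^{k+1}-k-2$.

    In each word of $u$ with at least two letters $y$, replace one subword $yx^{k-1}y$ by $(x^ky-yx^k)/k$. This lowers the number of letters
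    $y$ and at most doubles the norm. It changes $u$ by $d_0$ of an element of norm at most $2^l\|u\|$. After fewer than $l$ rounds we get
    $u=u'+d_0v$, where $\|v\|\leq 4^l\|u\|$ and $u'$ is a combination of $x^l$ and the words $x^ayx^b$. These are linearly independent in $V$,
    so $u'=0$.
$\blacksquare$
\begin{proposition}\label{Jordan}
    The Jordan plane has the Artin property.
\end{proposition}
\textbf{Proof:}
    Let $r'$ be a convergent, formally trivial perturbation. We encode the part of $r'$ with exactly $k$ letters $y$ by a commutative series
    $P_k(u_0,...,u_k)$, in which the word $x^{a_0}yx^{a_1}\cdots yx^{a_k}$ corresponds to $u_0^{a_0}\cdots u_k^{a_k}$. The abelianization of
    $r'$ is $R(x,y)=\sum_kP_k(x,...,x)y^k$. In steps 1 and 2 we change $r'$ by convergent isotopies.
\begin{itemize}
\item[1.] \underline{Terms with at most two letters $y$.}
    The abelianization of $r$ is $-y^2$. So by formal triviality $R$ is a unit times $(y-p(x))^2$, for some formal $p=O(x^2)$. The series $p$
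    solves $\partial R/\partial y=0$, and $\partial^2R/\partial y^2(0)=-2$. By the implicit function theorem $p$ converges.

    After the substitution $y\mapsto y+p(x)$ the series $R$ is divisible by $y^2$. Thus $P_0=0$ and $P_1(s,t)=(s-t)U(s,t)$, with $U(0,0)=1$.
    Next substitute $y\mapsto a(x)y$, where $a(x):=-U(x,x)/P_2(x,x,x)$. Then replace $r'$ by $\sum c_{ij}x^ir'x^j$, where
    $\sum c_{ij}s^it^j=(a(s)U(s,t))^{-1}$. We arrive at
    \begin{equation}\label{Normal}
        P_0=0,\qquad P_1=s-t,\qquad P_2(x,x,x)=-1.
    \end{equation}
\item[2.] \underline{The resonant term.}
    By (\ref{Normal}) the image of $r'$ in $V$ lies in $I_3$. It is a convergent kernel (see (\ref{Phi}) below), so modulo $I_4$ it equals
    $o(x)y^3$, with $o$ convergent.

    Substitute $x\mapsto x+b(x)y$, where $b(0)=0$. The term $xy-yx$ changes by the commutator $[b(x)y,y]$, which equals $b'(x)y^3$ modulo
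    $I_4$. All other new terms have at least three letters $y$, so (\ref{Normal}) is preserved. Those with exactly three have abelianization
    $b(x)\frac{d}{dx}\big(P_2(x,x,x)\big)y^3=0$, so their sum lies in $I_4$. Taking $b'=-o$, we achieve that the image of $r'$ lies in $I_4$.
\item[3.] \underline{A contraction.}
    For a kernel $K$, the value of $r'$ at $(x,K)$ is $(s-t)(K-\Phi(K))$, where
    \begin{equation}\label{Phi}
        \Phi(K):=-\sum_{k\geq 2}(s-t)^{k-2}\int P_k(u_0,...,u_k)\prod_{i=1}^kK(u_{i-1},u_i)\,d\tau.
    \end{equation}
    Here $u_i=t+\tau_i(s-t)$, and the integral is over $1=\tau_0\geq\tau_1\geq...\geq\tau_k=0$. Since $r'$ converges, $|P_k|\leq C^k$ on
    polydiscs of a fixed radius. By step 2 the function $(\Phi(1)-1)/(s-t)^2$ is holomorphic near the origin. Choose $M>0$ so that it is
    bounded there by $M/4$.

    Let $E$ be the Banach space of holomorphic functions $W$ on the bidisc $|s|,|t|<\rho$ with finite norm $\sup|W|/|s-t|^2$. Let $W,W'$ lie
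    in its closed ball of radius $M$, and let $\delta$ be their distance. The products in (\ref{Phi}) for $K=1+W$ and for $K=1+W'$ differ by
    at most
        $$(1+4\rho^2M)^{k-1}\,\delta\,|s-t|^2\sum_{i=1}^k(\tau_{i-1}-\tau_i)^2.$$
    The last sum is at most 1, and for $k=2$ its integral is $\frac23$. Since $P_2(0)=-1$, the Lipschitz constant of $W\mapsto\Phi(1+W)-1$ on
    the ball is at most $\frac23+O(\rho)$. For small $\rho$ it is at most $\frac34$. Then the map sends the ball to itself and has a fixed
    point $W$.
\item[4.] \underline{The trivialization.}
    Write $1+W=\sum k_{ab}s^at^b$, and define $\phi(x):=x$, $\phi(y):=\sum k_{ab}x^ayx^b$. This is a convergent unipotent automorphism, and
    $\phi(r')$ vanishes in $V$. By lemma \ref{JordanDivision} we have $\phi(r')=r+d_0v$, with $v$ convergent. Lemma \ref{Presentation} now
    gives a convergent trivialization.
\end{itemize}
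$\blacksquare$

\subsection{Classification}

\begin{theorem}\label{Plane}
    Let $r\neq 0$ be a quadratic element of $\C\langle x,y\rangle$. The algebra $F/(r)$ fails to have the Artin property if and only if a
    linear change of variables takes $r$ to $xy-qyx$ with $q$ exceptional.
\end{theorem}
\textbf{Proof:}
    After a linear change $r=axy+byx+cy^2$, and if $a+b\neq 0$ a further change removes $c$. So we may assume that $r$ is one of
        $$xy-qyx\ \ (q\neq 0),\qquad xy-yx-y^2,\qquad xy,\qquad y^2.$$
    The first two cases are theorem \ref{Sharp} and proposition \ref{Jordan}.

    For $r=xy$ the image of $\partial$ is spanned by the words that contain $xy$, begin with $x$, or end with $y$. Each of them has a
    preimage of norm 1.

    For $r=y^2$ the image is spanned by the words that contain $y^2$ or both begin and end with $y$, together with the sums $uy+yu$, where the
    word $u$ avoids $y^2$ and both begins and ends with $x$. These elements have disjoint supports, and each of them has a preimage of norm at
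    most 2.

    So $\kappa_w\leq 2$ in the last two cases, and theorem \ref{Main} applies.
$\blacksquare$

\end{document}
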